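\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\sm{\mathrm{sm}}
\def\wZ{\widetilde Z}
\newcommand{\defterm}[1]{\textit{#1}}

\title[Asymptotic double covers]{Asymptotic double covers and unirationality of smooth quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the double cover of a quartic surface given by its asymptotic
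lines, and find quartic surfaces for which this cover is a del Pezzo
surface of degree $2$. This yields unirational smooth quartic threefolds
in a family of codimension $10$ in the moduli space. The best
codimension previously known to us is $15$. The $\bQ$-unirational
members are Zariski dense in the family, and its very general member is
not stably rational. The case of a general quartic threefold remains
open.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero. A geometrically integral
$k$-variety is \defterm{$k$-unirational} if its function field embeds
in a purely transcendental extension of $k$. It is \defterm{stably
rational} if its product with some projective space is rational.
A \defterm{quartic threefold} is a hypersurface of degree $4$ in
$\bP^4$. Quartic threefolds are parametrized by $\bP^{69}$, and the
smooth ones depend on $45$ moduli.

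Iskovskikh and Manin \cite{IM} proved that no smooth complex quartic
threefold is rational. A very general one is not even stably rational,
by a theorem of Colliot-Th\'el\`ene and Pirutka \cite{CTP}. It is a
classical problem to decide which smooth quartic threefolds are
unirational. Over a number field, their rational points are known to be
potentially dense \cite{HT}; see \cite{CT26} for a recent account of
these questions for Fano threefolds.

The basic construction of unirational examples is due to Segre
\cite{Segre}. Through a general point of a nondevelopable surface
$Z\subset\bP^3$ there pass two \defterm{asymptotic lines}, that is,
lines having contact of order at least $3$ with $Z$ at that point.
One says that $Z$ has \defterm{separable asymptotics} if each of these
two lines depends rationally on the point. Segre obtained a unirational
smooth quartic threefold from a rational hyperplane section with
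separable asymptotics. Building on the work of Segre and Predonzan,
Marchisio \cite{Mar00,Mar06} constructed in this way a family of
dimension $54$ in $\bP^{69}$. To our knowledge, no larger family has
been found.

Separability is a strong condition on a quartic surface. We show that
it can be dropped when the surface has a triple point whose tangent
cone is a triple plane.

\begin{maintheorem}\label{theo:main}
Let $X\subset\bP^4_k$ be a smooth quartic threefold of the form
\begin{equation}\label{eq:X}
x_0x_1^3=q(x_1,x_2,x_3)+x_4\,c(x_0,\ldots,x_4),
\end{equation}
where $q$ and $c$ are forms of degrees $4$ and $3$. Put
\begin{equation}\label{eq:D}
D=\left(\frac{\partial^2q}{\partial x_2\,\partial x_3}\right)^2
-\frac{\partial^2q}{\partial x_2^2}\,\frac{\partial^2q}{\partial x_3^2},
\end{equation}
and assume that the plane quartic $\{D=0\}$ over $\bar k$ is not a
union of four distinct concurrent lines. Then $X$ is unirational over
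$\bar k$. If $D(p)$ is a nonzero square in $k$ for some $p\in k^3$,
then $X$ is $k$-unirational.
\end{maintheorem}

The hyperplane section $x_4=0$ of \eqref{eq:X} has separable
asymptotics over $\bar k$ exactly when $D$ is the square of a quadratic
form. In contrast, the assumption on the curve $\{D=0\}$ in
Theorem~\ref{theo:main} holds for a general $q$. A count of parameters
gives the following.

\begin{maincorollary}\label{coro:family}
There is an irreducible $\operatorname{PGL}_5$-invariant closed
subvariety $\cF\subset\bP^{69}_{\bC}$ of dimension $59$ whose general
member is a smooth unirational quartic threefold. The smooth quartics
that are defined and unirational over $\bQ$ contain a Zariski dense
subset of $\cF$.
\end{maincorollary}

The family $\cF$ thus accounts for $35$ of the $45$ moduli. It also
contains a degeneration to which the specialization method of Voisin
\cite{Voisin15} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP}
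applies.

\begin{maincorollary}\label{coro:stable}
A very general member of $\cF$ is a smooth quartic threefold that is
unirational but not stably rational.
\end{maincorollary}

We give a second construction in codimension $10$ in
Proposition~\ref{prop:second}. These results fall short of deciding
whether a general quartic threefold is unirational. Our method needs a
rational hyperplane section, and we make no claim about quartics that
have none.

Our proof uses the double cover $\wZ\dashrightarrow Z$ that
parametrizes the asymptotic lines of a hyperplane section $Z$ of $X$
(Definition~\ref{defi:cover}). As in Segre's construction, we consider
the lines of $\bP^4$ having contact of order at least $3$ with $X$ at a
point of $Z$. They form a conic bundle over $Z$, which maps to $X$ by
the fourth point of intersection. This conic bundle acquires a section
over $\wZ$. Following the classical device of base change to a rational
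multisection, we therefore ask only that $\wZ$ be unirational
(Proposition~\ref{prop:criterion}). The main observation is that for
the quartic \eqref{eq:X} the branch curve of this cover has degree only
$4$, so that $\wZ$ is birational to a del Pezzo surface of degree $2$
or to a degeneration of one (Proposition~\ref{prop:dp2}).

Section~\ref{sec:1} is devoted to asymptotic double covers.
Theorem~\ref{theo:main} and Corollary~\ref{coro:family} are proved in
Section~\ref{sec:2}. Section~\ref{sec:3} contains the proof of
Corollary~\ref{coro:stable} and the second construction.

\section{Asymptotic double covers}\label{sec:1}

We call a quartic surface $Z\subset\bP^3_k$ \defterm{admissible} if
$Z_{\bar k}$ has only finitely many singular points and is not a cone.
Such a surface is geometrically integral and normal. By adjunction, its
smooth locus $Z_\sm$ carries a nowhere vanishing $2$-form $\omega$. If
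$f(x,y,z)=0$ is an affine equation of $Z$, we may take
$\omega=dx\wedge dy/f_z$.

\begin{lemm}\label{lemm:section}
Let $Z$ be a hyperplane section of a smooth quartic threefold $X$.
If $Z$ has a point of multiplicity exactly $3$, then $Z$ is admissible.
\end{lemm}

\begin{proof}
We may assume that $k=\bar k$. Write $X=\{F=0\}$ and
$Z=X\cap\{x_4=0\}$. The singular locus of $Z$ is
\[
\{x_4=\partial F/\partial x_0=\cdots=\partial F/\partial x_3=0\}.
\]
It is disjoint from the hypersurface $\{\partial F/\partial x_4=0\}$
because $X$ is smooth, so it is finite. If $Z$ were a cone, it would
therefore be a cone over a smooth plane quartic. Its only singular
point would then have multiplicity $4$.
\end{proof}

\begin{lemm}\label{lemm:lines}
Let $Z$ be an admissible quartic surface. Then $Z_{\bar k}$ contains
only finitely many lines, and the second fundamental form of $Z$ is
nondegenerate at a general point.
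\end{lemm}

\begin{proof}
We may assume that $k=\bar k$. Since $Z$ is not a cone, only finitely
many of its lines pass through any one singular point. A line contained
in $Z_\sm$ has normal bundle of degree $-2$ by adjunction, so it is an
isolated point of the scheme of lines on $Z$. This gives the first
assertion.

If the second fundamental form were degenerate everywhere, the Gauss
map of $Z$ would have fibres of positive dimension. In characteristic
zero the closure of a general fibre of the Gauss map is a linear space
\cite[\S2]{GH}. Hence $Z$ would be covered by lines, which is
impossible.
\end{proof}

\begin{defi}\label{defi:cover}
Let $Z$ be an admissible quartic surface. Let $Z^\circ\subset Z_\sm$ be
the dense open set of points that lie on no line of $Z_{\bar k}$ and at
which the second fundamental form is nondegenerate. The
\defterm{asymptotic double cover} of $Z$ is
\[
\wZ=\{(R,L)\mid R\in Z^\circ,\ L\subset\bP^3\text{ a line with }
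(L\cdot Z)_R\geq3\}.
\]
\end{defi}

The directions of the lines $L$ at $R$ are the two zeros of the second
fundamental form. The projection $\pi\colon\wZ\to Z^\circ$ is therefore
finite \'etale of degree $2$. We allow $\wZ$ to be disconnected. For
$(R,L)\in\wZ$ the line $L$ is not contained in $Z$, and the equality
\[
L\cdot Z=3R+\rho(R,L)
\]
defines the \defterm{residual map} $\rho\colon\wZ\to Z$. Its image lies
in $Z_\sm$. Indeed, either $\rho(R,L)=R$, or $L$ meets $Z$ at
$\rho(R,L)$ with multiplicity one.

The next proposition is a case of Abel's theorem. Identities of this
kind underlie Voisin's self-correspondences of Calabi--Yau
hypersurfaces \cite{Voisin04}. We include a proof because our surfaces
are singular.

\begin{prop}\label{prop:abel}
We have $\rho^*\omega=-3\pi^*\omega$. Consequently, on every geometric
component of $\wZ$ the map $\rho$ is dominant and different from $\pi$.
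\end{prop}

\begin{proof}
We may assume that $k=\bar k$. Let $I^\circ\subset(Z_\sm)^4$ be the set
of ordered quadruples of distinct points that are cut out on $Z$ by a
line. It is \'etale over the Grassmannian of lines. We first show that
\[
\Omega=\sum_{i=1}^4\operatorname{pr}_i^*\omega
\]
restricts to zero on $I^\circ$.

In affine coordinates, write a general line as $y=mx+b$, $z=nx+e$, and
put $\varphi(x)=f(x,mx+b,nx+e)$. On the hypersurface $\varphi(x)=0$ in
the affine space with coordinates $(x,m,b,n,e)$, set
\[
\alpha=x\,dm+db,\qquad \beta=x\,dn+de.
\]
Then $dy=m\,dx+\alpha$ and $dz=n\,dx+\beta$, so that
\[
0=df=\varphi'(x)\,dx+f_y\,\alpha+f_z\,\beta.
\]
Taking the wedge product with $\alpha$, we find that the pullback of
$\omega$ is
\[
\frac{dx\wedge\alpha}{f_z}=\frac{\alpha\wedge\beta}{\varphi'(x)}
=\frac{x^2\,dm\wedge dn+x\,(dm\wedge de+db\wedge dn)+db\wedge de}
{\varphi'(x)}.
\]
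The roots $\xi_1,\ldots,\xi_4$ of the separable quartic polynomial
$\varphi$ satisfy $\sum_i\xi_i^j/\varphi'(\xi_i)=0$ for $j=0,1,2$.
Thus $\Omega$ vanishes on a dense open subset of $I^\circ$, and hence
on $I^\circ$.

Let $I$ be the closure of $I^\circ$ in $(Z_\sm)^4$, and let
$\widehat I\to I$ be a resolution of singularities. The pullback of
$\Omega$ to $\widehat I$ is zero. A general line meets $Z$ in four
distinct smooth points, and the cycle $L\cdot Z$ varies algebraically
with $L$ as long as $L\not\subset Z$. It follows that
$(\pi,\pi,\pi,\rho)$ maps $\wZ$ into $I$. As $\widehat I\to I$ is
surjective, each component of $\wZ$ is dominated by a smooth variety
whose map to $I$ lifts to $\widehat I$. Pullback of differential forms
under a dominant morphism is injective in characteristic zero, so
$3\pi^*\omega+\rho^*\omega=0$.

Finally, $\pi^*\omega$ vanishes nowhere. Hence on each component the
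form $\rho^*\omega$ is nonzero and different from $\pi^*\omega$.
\end{proof}

We now compute the cover.

\begin{lemm}\label{lemm:graph}
Suppose that a dense open subset of an admissible quartic surface $Z$
is the graph $z=g(x,y)$ of a function $g\in k(x,y)$. Then $\wZ$ is
$k$-birational to the double plane
\[
w^2=g_{xy}^2-g_{xx}g_{yy}.
\]
\end{lemm}

\begin{proof}
The line $t\mapsto(x+tu,\,y+tv,\,g(x,y)+tr)$ has contact of order at
least $3$ with the graph at $t=0$ if and only if
\[
r=g_xu+g_yv,\qquad g_{xx}u^2+2g_{xy}uv+g_{yy}v^2=0.
\]
The generic fibre of $\pi$ is thus the scheme of zeros of this binary
quadratic form. It is obtained by adjoining a square root of the
discriminant.
\end{proof}

\begin{prop}\label{prop:dp2}
Let $Z=\{x_0x_1^3=q(x_1,x_2,x_3)\}$ be an admissible quartic surface,
and define $D$ by \eqref{eq:D}. Then $D\neq0$, and $\wZ$ is
$k$-birational to
\[
T=\{w^2=D(x_1,x_2,x_3)\}\subset\bP(1,1,1,2).
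\]
If $D$ is squarefree and $\{D=0\}$ is not geometrically a union of four
concurrent lines, then $T$ is a del Pezzo surface of degree $2$ with at
most Du Val singularities.
\end{prop}

\begin{proof}
In the chart $x_1=1$, the surface $Z$ is the graph of
$g(x,y)=q(1,x,y)$, and $g_{xy}^2-g_{xx}g_{yy}=D(1,x,y)$. The first two
assertions follow from Lemmas~\ref{lemm:lines} and~\ref{lemm:graph}.

A double plane has Du Val singularities if its branch curve is reduced,
has no point of multiplicity greater than $3$, and has no triple point
with a triple point infinitely near to it \cite[II.8 and III.7]{BHPV}.
A quartic with a point of multiplicity $4$ is a union of concurrent
lines. A quartic with two infinitely near triple points contains the
line through them twice, by B\'ezout's theorem. Both cases are excluded
by our hypotheses. Finally, $-K_T$ is the pullback of a line, so it is
ample of degree $2$.
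\end{proof}

\section{Unirationality}\label{sec:2}

\subsection{A criterion}
When $\wZ$ is disconnected, the following statement is Segre's
construction \cite{Segre}.

\begin{prop}\label{prop:criterion}
Let $X\subset\bP^4_k$ be a smooth quartic threefold, and let
$Z=X\cap H$ be an admissible hyperplane section. If some component $S$
of $\wZ$ is $k$-unirational, then so is $X$.
\end{prop}

The proof produces the diagram below, in which $W$ is birational to
$S\times\bP^1$ and $\sigma$ is a section of the projection $W\to S$.
\begin{equation}\label{diag}
\begin{tikzcd}
Z & S \arrow[l,"\pi"'] \arrow[r,"\rho"] \arrow[d,hook,"\sigma"']
  & Z \arrow[d,hook] \\
  & W \arrow[r,"\rho_X"] & X
\end{tikzcd}
\end{equation}

\begin{proof}
Put $K=k(S)$, and let $(R,L)$ be the generic point of $S$. In affine
coordinates over $K$ centred at $R$, write the equation of $X$ as
\[
f_1+f_2+f_3+f_4=0,
\]
where $f_i$ is a form of degree $i$ in four variables. The lines having
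contact of order at least $3$ with $X$ at $R$ are parametrized by
$C=\{f_1=f_2=0\}$, which lies in the plane $\bP(T_RX)$.

The restriction of $f_2$ to the line $\bP(T_RZ)\subset\bP(T_RX)$ is the
second fundamental form of $Z$ at $R$. It is nondegenerate. Hence $C$
is a conic that meets this line transversely in two points, one of
which is $[L]$. In particular, $[L]$ is a smooth $K$-point of $C$. The
unique geometric component $C'$ of $C$ through $[L]$ is then defined
over $K$. It is a line, or a smooth conic with a $K$-point, so
$C'\simeq\bP^1_K$. Moreover, $C'\neq\bP(T_RZ)$.

After shrinking $S$, we spread $C'$ out to a trivial $\bP^1$-bundle
over $S$ with a section $\sigma$ given by $[L]$. A point $w$ of this
bundle determines a point $R_w\in Z^\circ$ and a line $L_w\subset\bP^4$
having contact of order at least $3$ with $X$ at $R_w$. Let $W$ be the
open subset where $L_w\not\subset X$. It contains $\sigma(S)$, since no
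line of $Z_{\bar k}$ meets $Z^\circ$. The equality
\[
L_w\cdot X=3R_w+\rho_X(w)
\]
defines a $k$-morphism $\rho_X\colon W\to X$ with
$\rho_X\circ\sigma=\rho$. As $W$ is $k$-unirational, it suffices to
show that $\rho_X$ is dominant.

Let $Y$ be the closure of the image of $\rho_X$. It is geometrically
irreducible, and it contains $Z$ by Proposition~\ref{prop:abel}. The
same proposition shows that $\rho_X(w)\neq R_w$ at a general point of
$\sigma(S)$. This inequality therefore holds at a general point $w$ of
$W$. Since $C'\neq\bP(T_RZ)$, the line $L_w$ is not contained in $H$
for general $w$, so it meets $H$ only at $R_w$. Thus
$\rho_X(w)\notin H$. The irreducible variety $Y$ strictly contains the
surface $Z$, and so $Y=X$.
\end{proof}

\subsection{Quartics with a triple tangent plane}
To work over a field that is not algebraically closed, we need the
following result of Gao \cite[Corollary~3]{Gao}, which extends results
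of \cite{STVA} and \cite{Tamanoi}. Let $T$ be a del Pezzo surface of
degree $2$ with at most Du Val singularities over an infinite field of
characteristic not $2$. If $T$ has a rational point off the
ramification divisor of its anticanonical double cover, then $T$ is
unirational over that field. Over $\bar k$ one may use instead the
classical fact that $T$ is rational.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The surface $Z=X\cap\{x_4=0\}$ has multiplicity exactly $3$ at
$(1:0:0:0:0)$, so it is admissible by Lemma~\ref{lemm:section}.
Proposition~\ref{prop:dp2} gives $D\neq0$. Hence $D$ takes a nonzero
square value over $\bar k$, and it is enough to prove the second
assertion.

Assume that $D(p)$ is a nonzero square in $k$. By
Propositions~\ref{prop:dp2} and~\ref{prop:criterion}, we must find a
$k$-unirational component of $T=\{w^2=D\}$. Write $D=e^2d$, where $e$
and $d$ are forms over $k$ and $d$ is squarefree. Then $d(p)$ is a
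nonzero square in $k$, and $d$ has degree $0$, $2$ or $4$.

If $\deg d=0$, then $T$ is the union of two copies of $\bP^2_k$. If
$\deg d=2$, then $T$ is birational to the geometrically integral
quadric $\{w^2=d\}\subset\bP^3_k$. This quadric has a smooth $k$-point
above $p$, so it is $k$-rational. If $\deg d=4$, then $T$ is a del
Pezzo surface of degree $2$ with at most Du Val singularities, by
Proposition~\ref{prop:dp2}. The two points above $p$ are $k$-rational
and lie off the ramification divisor $\{w=0\}$. Thus $T$ is
$k$-unirational by the result recalled above.
\end{proof}

\begin{exam}\label{exam:chain}
Up to the names of the variables, Segre's quartic is \eqref{eq:X} with
\[
q=-(x_1^4+x_2^4-6x_2^2x_3^2+x_3^4),\qquad c=-(x_0^3+x_4^3).
\]
Here $D=144(x_2^2+x_3^2)^2$, and the asymptotic double cover splits.

Now consider the quartic
\[
x_4^4+x_4x_0^3+x_0x_1^3+x_1x_2^3+x_3^4=0.
\]
The vanishing of its partial derivatives forces in turn $x_3=0$,
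$x_2=0$, $x_1=0$ and $x_0=x_4=0$, so it is smooth. We have
$D=-72x_1x_2x_3^2$. This form is not a square, it has no point of
multiplicity $4$, and $D(1,-2,1)=12^2$. The quartic is therefore
$\bQ$-unirational, although its section $x_4=0$ does not have separable
asymptotics.
\end{exam}

\subsection{The dimension of the family}
For the rest of the paper we work over $\bC$.

\begin{lemm}\label{lemm:finite}
A smooth quartic threefold $X$ has only finitely many points $P$ at
which the tangent hyperplane section has multiplicity at least $3$.
\end{lemm}

\begin{proof}
At such a point the second fundamental form of $X$ is zero, and so is
the differential of the Gauss map. A curve of such points would be
contracted by the Gauss map. But this map is finite, since it is
defined by cubic forms with no common zero.
\end{proof}

Let $\cL\subset\bP^{69}$ be the linear system of quartics
\begin{equation}\label{eq:L}
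\lambda x_0x_1^3-q(x_1,x_2,x_3)-x_4\,c(x_0,\ldots,x_4)=0.
\end{equation}
Its dimension is $1+15+35-1=50$. We define $\cF$ to be the closure of
$\operatorname{PGL}_5\cdot\cL$.

\begin{proof}[Proof of Corollary~\ref{coro:family}]
Let $\cL^\circ\subset\cL$ be the set of smooth members with
$\lambda\neq0$ for which $\{D=0\}$ has no point of multiplicity $4$.
This set is open, and it is nonempty by Example~\ref{exam:chain}. Its
members are unirational by Theorem~\ref{theo:main}. Since
$\operatorname{PGL}_5\cdot\cL^\circ$ is constructible and dense in the
irreducible variety $\cF$, a general member of $\cF$ is smooth and
unirational.

Consider the flags $P\in\Lambda\subset H$ consisting of a point, a
plane and a hyperplane in $\bP^4$. They form a homogeneous variety of
dimension $2+3+4=9$. To each flag attach the linear system of quartics
whose restriction to $H$ vanishes to order at least $3$ at $P$, with
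cubic term a multiple of the cube of an equation of $\Lambda$. For
\[
P=(1:0:0:0:0),\qquad \Lambda=\{x_1=x_4=0\},\qquad H=\{x_4=0\},
\]
this system is $\cL$. The pairs consisting of a flag and a member of
its linear system thus form an irreducible variety of dimension
$9+50=59$, which dominates $\cF$. Restrict to the open set where the
quartic $X$ is smooth and the cubic term is nonzero. There $H$ is the
tangent hyperplane at $P$, and $\Lambda$ is the support of the tangent
cone of $X\cap H$ at $P$. So the flag is determined by $X$ and $P$.
By Lemma~\ref{lemm:finite}, this open set maps to $\cF$ with finite
fibres. Hence $\dim\cF=59$.

Let $\cL'\subset\cL^\circ$ be the subset where, in $q$, the coefficient
of $x_1^2x_2^2$ is zero and the coefficient of $x_1^2x_2x_3$ is not.
It is open in a hyperplane of $\cL$ defined over $\bQ$. Every member of
$\cL^\circ$ is projectively equivalent to a member of $\cL'$. To see
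this, choose a point $(x,y)$ with $D(1,x,y)\neq0$, and make an affine
change of $x$ and $y$ that moves it to the origin and moves one of its
two asymptotic directions to the $x$-axis. It follows that
$\operatorname{PGL}_5\times\cL'\to\cF$ is dominant. The $\bQ$-points of
the source are Zariski dense. For a $\bQ$-point of $\cL'$, normalized
by $\lambda=1$, the value $D(1,0,0)$ is the square of the coefficient
of $x_1^2x_2x_3$. The corresponding quartic is $\bQ$-unirational by
Theorem~\ref{theo:main}.
\end{proof}

\section{Further applications}\label{sec:3}

\subsection{Stable rationality}
We use the specialization theorem in the following form; see
\cite[Th\'eor\`emes~1.14 and~2.3]{CTP} and \cite{Voisin15}. Consider a
flat projective family with smooth general fibre over a smooth
connected complex variety. Suppose that some fibre $Y$ is integral and
has a universally $\mathrm{CH}_0$-trivial resolution
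$\widehat Y\to Y$ with $\operatorname{Br}(\widehat Y)\neq0$. Then a
very general fibre is not stably rational. By
\cite[Proposition~1.8]{CTP}, a resolution is universally
$\mathrm{CH}_0$-trivial if it is an isomorphism outside finitely many
points and its fibres over those points are smooth projective rational
surfaces.

The special fibre below is a quartic model of the Artin--Mumford double
solid, of the same kind as the one used in \cite{CTP}.

\begin{proof}[Proof of Corollary~\ref{coro:stable}]
By \cite{AM}, there is a quartic form $a(x_1,x_2,x_3,x_4)$ such that
the double solid $w^2=a$ has ten ordinary double points as its only
singularities, and its resolution has nonzero Brauer group. Choose the
coordinates so that the plane curve $a(x_1,x_2,x_3,0)=0$ is smooth, and
put
\[
Y=\{x_0^2x_4^2=a(x_1,x_2,x_3,x_4)\}\subset\bP^4.
\]
This is a member of the linear system \eqref{eq:L}, with $\lambda=0$.

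In the chart $x_4=1$, the substitution $w=x_0$ identifies $Y$ with an
open subset of the double solid. A singular point of $Y$ with $x_4=0$
must satisfy $x_1=x_2=x_3=0$, by the choice of coordinates. Thus $Y$
has isolated singularities. It is integral, it is birational to the
double solid, and its singular points are the ten double points and
$P=(1:0:0:0:0)$.

Near $P$ the equation of $Y$ is $x_4^2=a(x_1,x_2,x_3,x_4)$. Blow up $P$
with weights $(1,1,1,2)$. The exceptional divisor of the strict
transform of $Y$ is
\[
E=\{x_4^2=a(x_1,x_2,x_3,0)\}\subset\bP(1,1,1,2).
\]
This is a smooth del Pezzo surface of degree $2$. It avoids the only
singular point of the ambient weighted blow-up, so it is a Cartier
divisor on the strict transform. The strict transform is therefore
smooth along $E$. Blowing up the ten double points as well, we obtain a
resolution $\widehat Y\to Y$ whose nontrivial fibres are $E$ and ten
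smooth quadric surfaces.

These fibres are rational. Also $\operatorname{Br}(\widehat Y)\neq0$,
by birational invariance. Hence a very general member of $\cL$ is not
stably rational, and the same holds for $\cF$. Such a member is smooth
and unirational by Corollary~\ref{coro:family}.
\end{proof}

\subsection{A second construction}
Proposition~\ref{prop:criterion} also applies to some triple points
whose tangent cone is the union of a double plane and another plane.

\begin{prop}\label{prop:second}
Let $\ell$, $b$ and $c$ be general forms of degrees $1$, $3$ and $3$.
Then the quartic threefold
\begin{equation}\label{eq:second}
x_0x_1^2x_2=x_3^3\,\ell(x_1,x_3)+x_2\,b(x_1,x_2,x_3)
+x_4\,c(x_0,\ldots,x_4)
\end{equation}
is smooth and unirational. These quartics and their translates under
$\operatorname{PGL}_5$ form a family of dimension $59$.
\end{prop}

\begin{proof}
The monomials in \eqref{eq:second} span a linear system of dimension
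$1+2+10+35-1=47$. Its base locus is the line $M=\{x_2=x_3=x_4=0\}$.
Along $M$, the derivatives of the equation with respect to $x_2$ and
$x_4$ are, up to sign,
\[
x_0x_1^2-b(x_1,0,0)\qquad\text{and}\qquad c(x_0,x_1,0,0,0).
\]
They have no common zero when $c$ is general. By Bertini's theorem, a
general member $X$ is smooth. Its section $Z=X\cap\{x_4=0\}$ is
admissible by Lemma~\ref{lemm:section}.

In the chart $x_1=1$, a dense open subset of $Z$ is the graph of
\[
g(x,y)=\frac{A(y)}{x}+B(x,y),\qquad
A=y^3\ell(1,y),\quad B=b(1,x,y).
\]
By Lemma~\ref{lemm:graph}, the surface $\wZ$ is birational to
$\{w^2=G\}$, where
\[
G=x^4(g_{xy}^2-g_{xx}g_{yy})
=(x^2B_{xy}-A')^2-(2A+x^3B_{xx})(A''+xB_{yy}).
\]
Every monomial of $G$ has degree $4$, $5$ or $6$. Write
$G=G_4+G_5+G_6$ accordingly. The substitution $y=mx$, $w=x^2v$ turns
the equation into the conic
\[
v^2=G_4(1,m)+G_5(1,m)\,x+G_6(1,m)\,x^2
\]
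over $\bC(m)$. This conic is smooth when $G_5^2-4G_4G_6\neq0$, which is
an open condition on $\ell$ and $b$. The condition holds for $A=y^3$
and $B=x^2+x^3$, since then $G=-3y^4-12x^3y-36x^4y$. By Tsen's theorem,
$\wZ$ is rational for general $\ell$ and $b$. Hence $X$ is unirational
by Proposition~\ref{prop:criterion}.

The linear system is determined by the following data: the hyperplane
$H=\{x_4=0\}$, the point $P=(1:0:0:0:0)$, the two planes
$\Lambda_i=H\cap\{x_i=0\}$ for $i=1,2$, and the line
$M\subset\Lambda_2$ through $P$. Indeed, its members are the quartics
whose restriction to $H$ vanishes to order at least $3$ at $P$, with
cubic term a multiple of $x_1^2x_2$, and whose restriction to
$\Lambda_2$ vanishes to order at least $3$ along $M$. Such data form
one $\operatorname{PGL}_5$-orbit, of dimension $4+3+2+2+1=12$. A smooth
quartic arises with nonzero cubic term from only finitely many of them.
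Indeed, there are finitely many choices of $P$ by
Lemma~\ref{lemm:finite}, the point $P$ determines $H$, $\Lambda_1$ and
$\Lambda_2$, and $M$ is a component of the curve $X\cap\Lambda_2$. The
family therefore has dimension $12+47=59$.
\end{proof}

\begin{rema}
If $x_3^3\ell$ in \eqref{eq:second} is replaced by an arbitrary binary
quartic, one obtains a family of dimension $61$. The same formula for
$G$ then presents $\wZ$ as a double plane branched along a sextic, but
the quadruple point used in the proof is lost. We do not know whether a
general member of this larger family is unirational.
\end{rema}

\end{document}
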